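# The Day–Night Effect to All Orders in the Matter Potential: Time Averaged Solar Neutrino Survival Probability in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the annual average of the survival probability of solar neutrinos crossing the Earth, for the mantle, core, deep core and full night samples. For a spherical Earth with any number of shells, we obtain its short-wavelength limit exactly, to all orders in the matter potential and for any number of flavours with a real Hamiltonian. With two flavours, the interior enters only through the product of the factors $1-\frac32\sin^22\delta_j$, where $\delta_j$ is the jump of the matter mixing angle at the $j$-th boundary. The result contains an interference between the inward and outward halves of the path which survives averaging. Layer-by-layer averaging misses this term and can give the wrong sign for the core contribution. For finite wavelength and without spherical symmetry, we prove a formula for the energy averaged two-flavour probability with an explicit error bound. For the PREM Earth, the measured oscillation parameters and a smooth 5–15 MeV window, the error is below $2\times10^{-4}$ in every sample. For deep core neutrinos, all matter more than 2200 km from the detector then contributes at most 6% of the leading Earth effect.

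## 1. Introduction

Solar neutrinos detected at night have crossed the Earth, whose matter regenerates part of their $\nu_e$ component. Experiments collect data for years, so the quantity to be predicted is an average over the position of the Sun.

Liu, Maris and Petcov [1] computed this average numerically for Super-Kamiokande, to better than 1%, on a grid of two-flavour parameters. At small mixing, they found that selecting core-crossing neutrinos enhances the day–night (D-N) asymmetry by a factor of up to six. The parameters have since been measured:
$$\Delta m^2\simeq7.5\times10^{-5}\ {\rm eV}^2,\qquad \sin^2\theta\simeq0.31 .\tag{1}$$
The oscillation length at 10 MeV is therefore 330 km, much less than the Earth radius $R$.

Much analytic work followed. Lisi and Montanino [2] obtained the annual distribution of nadir angles. The core enhancement was explained by mantle–core interference [3]. Expansions in the matter potential and in the density jumps were developed in [4–6]. They revealed the attenuation effect [5]: at first order, energy averaging hides remote structures. Aleshin, Kharlanov and Lobanov [7] performed the annual average at first order by stationary phase. Ioannisian and Smirnov [8] showed that remote structures reappear at second order, and gave all-order expressions in which each layer is averaged separately (see also [9]). Among recent studies, ref. [10] extends the first-order theory to decoherence, and ref. [11] treats three-dimensional Earth models numerically, with a quoted accuracy of order $10^{-4}$.

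Two problems remain. First, a neutrino crosses each outer shell twice with the same phase. Averaging the two crossings separately is therefore not the time average. Second, we know of no proof of attenuation beyond perturbation theory with an explicit remainder. In the present article we give:

i) the exact short-wavelength limit of the annual average, eqs. (11)–(13);

ii) a formula at finite wavelength with a proved error bound, eq. (17);

iii) the consequences for the core enhancement.

All numerical results are hand evaluations of these formulae.

## 2. Setting Up the Earth Effect Calculation

For two flavours, the survival probability at night is [1, 2]
$$P_\oplus=P_\odot+\frac{1-2P_\odot}{\cos2\theta}\,(P_{e2}-\sin^2\theta).\tag{2}$$
Here $P_\odot$ is the daytime value, $P_{e2}$ is the $\nu_2\to\nu_e$ probability in the Earth, and $0<\theta<\pi/4$. Put $k=\Delta m^2/2E$ and $V=\sqrt2G_FN_e$. The level splitting $\kappa$ and the matter mixing angle $\theta_m$ obey
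$$\kappa\sin2\theta_m=k\sin2\theta,\qquad\kappa\cos2\theta_m=k\cos2\theta-V .\tag{3}$$
We write $\theta_D$ for $\theta_m$ in the rock at the detector.

A sample $s$ is an interval of the Sun's nadir angle $h$. As in [1], the average $\langle\cdot\rangle_s$ weights time by the inverse square of the Sun–Earth distance. Appendix A shows that $h$ then has an integrable probability density, which does not depend on the orbital eccentricity.

For the spherical Earth we allow $N$ flavours with a real symmetric Hamiltonian $H$. This includes the standard three-flavour case, since $\theta_{23}$ and the CP phase can be removed by a change of basis that leaves $\nu_e$ fixed. Shell $j$ occupies $r_{j+1}<r<r_j$, with $r_1=R$. On each closed shell we assume:

(a) $H$ is a real-analytic function of $r^2$, with simple eigenvalues $\lambda_a$;

(b) $\lambda_a+\lambda_b-\lambda_c-\lambda_d$ vanishes identically only if the unordered pairs $\{a,b\}$ and $\{c,d\}$ coincide.

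The density polynomials of PREM [12] have the required analyticity. Condition (b) is automatic for $N=2$. For $N=3$ it says that the middle level is not everywhere halfway between the other two, which is true at solar neutrino energies.

The *short-wavelength limit* is $H\to\Lambda H$ with $\Lambda\to\infty$. All mixing angles stay fixed, and neither $V/k$ nor the jumps are assumed small.

Let $\alpha_b$ be the amplitude of matter eigenstate $b$ on entering shell 1. Let $\gamma_a$ be the amplitude for eigenstate $a$, on leaving it, to be detected as $\nu_e$. These unit vectors are held fixed in the limit and may be any measurable functions of direction. They can thus describe coherent propagation through a thin crust, which may differ at the two ends of the path.

## 3. The Instantaneous Probability $P_{e2}$

**Spherical Earth.** We use the adiabatic theorem [13] in the following form. For smooth real symmetric $H$ with simple eigenvalues on a compact interval, the evolution generated by $\Lambda H$ carries each continuous real eigenvector along with the phase $\exp(-i\Lambda\int\lambda_a)$, up to $O(1/\Lambda)$.

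Let $q$ be the innermost shell reached by the ray. Let $\phi_{ja}=\int\lambda_a\,dx$ over one crossing of shell $j<q$, or over half the chord in shell $q$, and put $D_j={\rm diag}(e^{-i\Lambda\phi_{ja}})$. Let $O_j$ be the orthogonal matrix of overlaps between the eigenvectors of shells $j$ and $j+1$ at their boundary. For every ray not tangent to a boundary,
$$P_{e2}=\Big|\sum_{a,b}\gamma_aS^{(1)}_{ab}\alpha_b\Big|^2+O(1/\Lambda),\qquad S^{(q)}=D_q^2,\quad S^{(j)}=D_jO_jS^{(j+1)}O_j^TD_j .\tag{4}$$
Every $S^{(j)}$ is symmetric (cf. [2]).

**Arbitrary Earth, two flavours.** Consider a ray $0\le x\le L$ with piecewise $C^2$ potential, $0\le V\le V_{\max}$. The amplitudes of the matter eigenstates satisfy
$$da_1=\tfrac i2\kappa a_1dx-a_2\,d\theta_m,\qquad da_2=-\tfrac i2\kappa a_2dx+a_1\,d\theta_m ,$$
with $a_1=0$ before entry. A jump is treated as a monotonic change of $V$ at fixed $x$. For $\xi=a_1/a_2$ it follows that
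$$d\xi=i\kappa\xi\,dx-(1+\xi^2)\,d\theta_m,\qquad -\ln|a_2|^2=-2\,{\rm Re}\int\xi\,d\theta_m .\tag{5}$$
With $A=|a_1|$ and $\xi$ evaluated at the detector, we have exactly
$$P_{e2}=\sin^2\theta_D+\sin2\theta_D\,(1-A^2)\,{\rm Re}\,\xi+\cos2\theta_D\,A^2 .\tag{6}$$

Divide the ray into *zones* $Z_i$ separated by *gaps*. A gap has length at least $d$, and $V$ is $C^2$ in it. Zones are unrestricted and may consist of a single jump. The first zone contains the entry point.

Let $v$ bound the total variation of $V$, including the jump at entry, and let $v_Z\le v$ bound the variation within the zones. For $k_-\le k\le k_+$, with $X_0=k_--V_{\max}\cos2\theta>0$, define
$$\mu=\frac{k_-^2\sin2\theta}{2X_0^2},\quad \beta=\frac{X_0}{\sqrt{X_0^2+V_{\max}^2\sin^22\theta}},\quad\Theta_*=\frac{\mu v}{k_-},\quad\Theta_Z=\frac{\mu v_Z}{k},\quad C=\max_k|\cos2\theta_D| .$$
By Appendix C, $\Theta_*$ bounds the variation of $\theta_m$ on the ray, and $\Theta_Z$ bounds it in the zones. Let $\eta(k)$ satisfy
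$$\eta\ge\sum_{\rm gaps}(1+{\rm Var}\,\theta_m)\left[2\sup|\theta_m'/\kappa|+{\rm Var}(\theta_m'/\kappa)\right],\tag{7}$$
where Var denotes total variation in the gap. We assume
$$\Theta_*\le1/6,\qquad\eta\le\Theta_Z/10 .\tag{8}$$

A tilde will denote the evolution with $d\theta_m$ set to zero in the gaps. Put $\tilde\ell=-\ln(1-\tilde A^2)$. Then
$$\left|P_{e2}-\sin^2\theta_D-\sin2\theta_D\,{\rm Re}\,\xi-\tilde\ell\cos2\theta_D\right|\le c_1\Theta_Z\tilde\ell+c_2\frac{\eta^2}{\Theta_Z},\tag{9}$$
where $c_1=1.3+1.1C$ and $c_2=0.2+1.2C$.

To prove this, note that (5) gives
$$d\arctan|\xi|\le|d\theta_m| .\tag{10}$$
Hence $|\xi|\le\tan\Theta_*\le0.17$ and $\tilde A\le\sin\Theta_Z$. Appendix C shows that $|A-\tilde A|\le\eta$. Using $\tilde A^2\le\tilde\ell\le\tan^2\Theta_Z$, we obtain
$$|\xi|\le(\Theta_Z+\eta)/\cos\Theta_*\le1.12\,\Theta_Z,$$
$$|A^2-\tilde A^2|\le2\tilde A\eta+\eta^2\le B\equiv\Theta_Z\tilde\ell+\tfrac76\eta^2/\Theta_Z,$$
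$$0\le\tilde\ell-\tilde A^2\le\tilde\ell^2/2\le0.085\,\Theta_Z\tilde\ell .$$
By (6), the left side of (9) is at most
$$|\xi|A^2+C|A^2-\tilde\ell|\le(1.12+0.085C)\,\Theta_Z\tilde\ell+(0.17+C)B,$$
and (9) follows.

## 4. Averaging the Probability $P_{e2}$

**The exact limit.** Let $w_{sq}$ be the fraction of the exposure of sample $s$ for which $q$ is the innermost shell. *Under (a) and (b), at fixed energy,*
$$\lim_{\Lambda\to\infty}\langle P_{e2}\rangle_s=\Big\langle\sum_{a,b}|\gamma_a\alpha_b|^2M^{(1)}_{ab}+\sum_{a\ne b}\gamma_a\alpha_b\gamma_b^*\alpha_a^*\,M^{(1)}_{ab}\Big\rangle_s ,\tag{11}$$
*where $M^{(q)}$ is the unit matrix and, with $O=O_j$,*
$$M^{(j)}_{ab}=\sum_{c,d}O_{ac}^2O_{bd}^2\,M^{(j+1)}_{cd}+\sum_{c\ne d}O_{ac}O_{bd}O_{ad}O_{bc}\,M^{(j+1)}_{cd}.\tag{12}$$

For the proof, note that the remainder in (4) is bounded, so its average vanishes by dominated convergence. Expand the squared modulus in (4). Each of the finitely many terms is a bounded coefficient times $e^{-i\Lambda\Phi(t)}$, where $t=R^2\sin^2h$ and
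$$\Phi=\sum_{j\le q}(\phi_{ja_j}+\phi_{jb_j}-\phi_{jc_j}-\phi_{jd_j}).$$
Appendix B shows that $\Phi$ is analytic on $r_{q+1}^2<t<r_q^2$, and that it is constant only if $\{a_j,b_j\}=\{c_j,d_j\}$ in every shell.

If $\Phi$ is not constant, $\Phi'$ has isolated zeros. Outside a set of arbitrarily small exposure, we may then use $\Phi$ as the integration variable on finitely many intervals. The term tends to zero by the Riemann–Lebesgue lemma.

The surviving terms are exactly those that survive when all the $\Lambda\phi_{ja}$ are independent and uniform modulo $2\pi$. Denote that average by $\mathbb E$, and put $M^{(j)}_{ab}=\mathbb E|S^{(j)}_{ab}|^2$. Because of the two factors $D_j$ and the symmetry of $S^{(j)}$,
$$\mathbb E\,S^{(j)}_{ab}S^{(j)*}_{cd}=\begin{cases}M^{(j)}_{ab},&\{a,b\}=\{c,d\},\\0,&\text{otherwise.}\end{cases}$$
Applying this to $|\sum O_{ac}O_{bd}S^{(j+1)}_{cd}|^2$ gives (12). Applying it to $|\sum\gamma_aS^{(1)}_{ab}\alpha_b|^2$ gives (11). This completes the proof.

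For two flavours the recursion can be solved. Let $\delta_j$ be the jump of $\theta_m$ between shells $j$ and $j+1$, and put $p_j=M^{(j)}_{12}=1-M^{(j)}_{11}$. Then (12) reads
$$p_j=\tfrac12(1-p_{j+1})\sin^22\delta_j+p_{j+1}\cos^22\delta_j ,$$
that is, $1-3p_j=(1-\frac32\sin^22\delta_j)(1-3p_{j+1})$. Since $p_q=0$,
$$p_1=\frac{1-\Pi_q}3,\qquad\Pi_q=\prod_{j<q}\left(1-\tfrac32\sin^22\delta_j\right).$$

Without a separate crust, $\alpha=(-\sin\Delta,\cos\Delta)$ and $\gamma=(\cos\theta_D,\sin\theta_D)$, where $\Delta=\theta_D-\theta$. The expression averaged in (11) becomes
$$(1-p_1)(\sin^2\theta+f_0)+p_1\cos^2(\theta_D+\Delta),\qquad f_0=\tfrac12\sin2\theta_D\sin2\Delta .$$
Here $f_0$ is the mean regeneration in a uniform sphere. The identity $\cos^2(\theta_D+\Delta)=\cos^2\theta-2f_0$ now gives
$$\boxed{\;\lim_{\Lambda\to\infty}\langle P_{e2}\rangle_s=\sin^2\theta+\Pi^s f_0+\tfrac13(1-\Pi^s)\cos2\theta,\qquad\Pi^s=\sum_qw_{sq}\Pi_q .\;}\tag{13}$$

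The second sums in (11) and (12) describe interference between two histories. In one, the neutrino enters a shell in level $c$ and leaves it in level $d$. In the other, the levels are exchanged. The phases agree at every energy and nadir angle, so no averaging removes this term. Dropping these sums gives the layer-by-layer prescription,
$$\sin^2\theta+\Pi'f_0+\tfrac12(1-\Pi')\cos2\theta,\qquad\Pi'=\prod_{j<q}\cos^22\delta_j .\tag{14}$$
For one internal boundary this is the result of [8] (their eq. (36), averaged over the core phase). It applies when the inward and outward phases are unrelated.

The mechanism is related to the wave-packet catch-up effect of Kersten and Smirnov [14]. The value $1/3$ is also familiar from random symmetric scattering matrices and from backscattering in optical fibres [15]. To our knowledge, eqs. (11)–(13) are new.

**Finite wavelength.** We return to an arbitrary two-flavour ray. Let $g(k)$ be a polynomial that is non-negative on $[k_-,k_+]$ and has unit integral there. Write $\overline F=\int_{k_-}^{k_+}gF\,dk$ and
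$$\chi=\sum_\pm\int_0^\infty|g(k_\pm+iy)|\,e^{-\beta yd}\,dy .\tag{15}$$
Let $\xi_d$ solve (5) starting from zero at $x=L-d$, with $\xi_d=\xi$ if $L\le d$. Let $Q_i$ be the transition probability between the matter eigenstates across zone $Z_i$ alone. For a single jump $\delta$, it is $\sin^2\delta$. Define
$$P_{\rm loc}=\sin^2\theta_D+\sin2\theta_D\,{\rm Re}\,\xi_d(L),\qquad\mathcal L=-\sum_i\ln(1-Q_i).\tag{16}$$
Thus $P_{\rm loc}$ depends only on the last stretch $d$ of the path, and $\mathcal L$ contains no phase between different zones. *Under (8),*
$$\boxed{\;\left|\overline{P_{e2}}-\overline{P_{\rm loc}}-\overline{\mathcal L\cos2\theta_D}\right|\le c_1\overline{\Theta_Z\mathcal L}+c_2\,\overline{\eta^2/\Theta_Z}+1.6\,\Theta_*\chi/\beta^2 .\;}\tag{17}$$
This holds ray by ray, so it can be averaged over any sample.

The proof uses the fact that both $\xi$ and $\int\xi\,d\theta_m$ are analytic in $k$. This device comes from the trace formulae of scattering theory [16]. Consider the half-strip $k_-\le{\rm Re}\,k\le k_+$, $y={\rm Im}\,k\ge0$. Appendix C shows that there
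$${\rm Im}\,\kappa\ge\beta y,\qquad\Big|\frac{\partial\theta_m}{\partial V}\Big|\le\frac\mu{{\rm Re}\,k},\qquad|\sin2\theta_m|,\ |\cos2\theta_m|\le\beta^{-2}.\tag{18}$$
So (10) still holds. Every solution of (5) that starts from zero is therefore bounded by $\tan\Theta_*$, and is analytic in $k$.

The difference of two such solutions obeys
$$d(\xi-\hat\xi)=(\xi-\hat\xi)\,[\,i\kappa\,dx-(\xi+\hat\xi)\,d\theta_m] .$$
Over a distance $l$, its modulus is multiplied by at most $\exp(2\Theta_*\tan\Theta_*-\beta yl)$. For $\Theta_*\le1/6$ we have $\tan\Theta_*\,e^{2\Theta_*\tan\Theta_*}\le1.07\,\Theta_*$. Hence
$$|\xi(L)-\xi_d(L)|\le1.07\,\Theta_*e^{-\beta yd}.\tag{19}$$

Next let $\xi_i$ start from zero at the entrance of $Z_i$. For real $k$, eq. (5) gives
$$\tilde\ell-\mathcal L=-2\,{\rm Re}\,G,\qquad G=\sum_i\int_{Z_i}(\tilde\xi-\xi_i)\,d\theta_m .$$
The first zone contributes nothing. Each later zone follows a gap, so $|\tilde\xi|\le e^{-\beta yd}\tan\Theta_*$ at its entrance. The same difference estimate gives
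$$|G|\le1.07\,\Theta_*^2e^{-\beta yd}.\tag{20}$$

If $F$ is analytic in the half-strip and $|F|\le F_0e^{-\beta yd}$, moving the contour to the two vertical edges gives $|\overline F|\le F_0\chi$. By (9), $P_{e2}$ lies between the two quantities
$$\sin^2\theta_D+\sin2\theta_D\,{\rm Re}\,\xi+W_\pm\tilde\ell\pm c_2\eta^2/\Theta_Z,\qquad W_\pm=\cos2\theta_D\pm c_1\Theta_Z .$$
The $W_\pm$ are analytic, real for real $k$, and bounded by $1.4\beta^{-2}$. In the energy average, replacing $\xi$ by $\xi_d$ costs at most $1.07\,\Theta_*\chi/\beta^2$, by (19). Replacing $\tilde\ell$ by $\mathcal L$ costs at most $3\Theta_*^2\chi/\beta^2\le0.5\,\Theta_*\chi/\beta^2$, by (20). This proves (17).

Dropping $\xi^2$ in (5) turns $\xi_d$ into the first-order integral of [4, 5], restricted to the last stretch $d$. For thick shells of constant density, $\xi_d=0$, and (17) agrees with (13) through second order in the jumps.

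## 5. The Averaged $\nu_e$ Survival Probability

Equations (2) and (13) give, in the short-wavelength limit,
$$\langle P_\oplus\rangle_s=P_\odot+(1-2P_\odot)\left[\frac{\Pi^sf_0}{\cos2\theta}+\frac{1-\Pi^s}3\right].\tag{21}$$
When $\Pi^s=0$ this equals $(1+P_\odot)/3$. The corresponding limit of (14) is $1/2$.

For an Earth with only a mantle and a core, let $w$ be the core fraction of the night exposure. At Super-Kamiokande $w\simeq0.14$ [1]. The ratio of $\langle P_\oplus\rangle_s-P_\odot$ in the core sample to that in the night sample is
$$\mathcal E=\frac{f_0+f_c}{f_0+wf_c},\qquad f_c=\tfrac12\sin^22\delta\,(\cos2\theta-3f_0).\tag{22}$$
For $\delta\neq0$, the core therefore increases the regeneration if and only if $f_0<\frac13\cos2\theta$. In that case $1<\mathcal E<1/w\simeq7$.

Prescription (14) has $2f_0$ in place of $3f_0$. It gives the wrong sign of $f_c$ whenever $\frac13\cos2\theta<f_0<\frac12\cos2\theta$. Table I compares the two. For the parameters (1) at 10 MeV, $f_c$ is reduced by 6% and $\mathcal E=1.03$. The sign reversal occurs at larger $E/\Delta m^2$, inside the range studied in [1]. For the measured $\Delta m^2$, these energies lie above the solar spectrum.

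We now apply (17) to the real wavelength. Take the parameters (1), the PREM Earth with its ocean replaced by crust, and the nadir angles $h\ge13^\circ$ seen at Kamioka. As an illustrative window, take $g\propto(k-k_-)^4(k_+-k)^4$ between 5 and 15 MeV, and set $d=2200$ km. Appendix D and Table II give, for every ray and hence every sample,
$$\left|\overline{P_{e2}}-\overline{P_{\rm loc}}-\overline{\mathcal L\cos2\theta_D}\right|<2\times10^{-4}.\tag{23}$$
For comparison, the 1% precision of [1] corresponds to $3\times10^{-3}$ at these parameters.

Except for rays grazing the core ($31.2^\circ<h<33.1^\circ$), the same table gives
$$-1.7\times10^{-4}<\overline{P_{e2}}-\overline{P_{\rm loc}}<5.1\times10^{-4}.\tag{24}$$
For grazing rays the limits are $-2\times10^{-4}$ and $7.9\times10^{-4}$.

The leading Earth effect is $\overline{f_0}\ge\frac12\sin^22\theta\;\overline{V_D/k}>8.5\times10^{-3}$, where $V_D$ is the potential at the detector. Everything more than 2200 km away, including the whole core, thus contributes at most 6% of $\overline{f_0}$ to the deep core sample. It contributes less than 10% to any sample.

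## 6. Conclusions

We have obtained the annual average of the Earth regeneration probability in the short-wavelength limit, to all orders in the matter potential and for any number of shells. It is given by the recursion (12) for $N$ flavours and by the product formula (13) for two. It corrects layer-by-layer averaging by an interference term that survives both time and energy averaging.

We have also proved the attenuation effect with an explicit remainder, eq. (17). The resulting bound (23) is of the same order as the numerical accuracy quoted in [11]. It holds for every profile, spherical or not, that obeys the bounds of Appendix D.

The results have the following limitations.

i) We give no convergence rate for (11). It should not be applied at the small-mixing resonances of [1], where the phases are of order one.

ii) The new interference term is of third order in $V/k$. At solar energies it is smaller than the error bound (23).

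iii) Eq. (17) is proved for two flavours. Its use for three relies on the usual approximate reduction $V\to V\cos^2\theta_{13}$ [6].

iv) The numbers in (23) and (24) refer to the stated window, not to a detector simulation.

## Appendix A: The Solar Motion

As in [2, 7], the annual average treats the orbital phase and the Earth's rotation angle as independent. The mean anomaly and the rotation angle are uniformly distributed. This is exact for a long run with incommensurate periods.

Let $l$ be the Sun's true ecliptic longitude. By Kepler's second law, an element of time divided by the squared Sun–Earth distance is a constant multiple of $dl$. At fixed $l$, the hour angle $\tau$, counted from midnight, is uniform. The flux-weighted measure is thus $dl\,d\tau/4\pi^2$ for every eccentricity. This argument is classical in the theory of insolation [17]. It shows that the partial compensation of flux and orbital speed noted in [1] is complete in this average.

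At latitude $\varphi$ and obliquity $\epsilon$,
$$\cos h=\cos\varphi\cos\delta_\odot\cos\tau-\sin\varphi\sin\delta_\odot,\qquad\sin\delta_\odot=\sin\epsilon\sin l .$$
This is a non-constant analytic function of $(l,\tau)$, so its critical set has measure zero. Hence $h$ and $t$ have integrable densities. The density of $h$ is the circular-orbit weight function of [2].

## Appendix B: Independence of the Phases

Put $\omega_j=\lambda_{a_j}+\lambda_{b_j}-\lambda_{c_j}-\lambda_{d_j}$, regarded as a function of $r^2$, and $s_j=\sqrt{r_j^2-t}$. For innermost shell $q$, the phase of Section 4 is
$$\Phi_q(t)=\sum_{j<q}\int_{s_{j+1}}^{s_j}\omega_j(t+s^2)\,ds+\int_0^{s_q}\omega_q(t+s^2)\,ds .$$
By (a), it is analytic on $(r_{q+1}^2,r_q^2)$ and continues analytically through the lower endpoint. Set $\omega_0=\Phi_0=0$. For $t$ slightly below $r_q^2$,
$$\Phi_q-\Phi_{q-1}=\int_0^{s_q}(\omega_q-\omega_{q-1})(t+s^2)\,ds .$$

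Suppose $\Phi_q$ is constant. The left side is then analytic at $t=r_q^2$. If $\omega_q-\omega_{q-1}$ had a leading term $c\,(r_q^2-r^2)^m$ with $c\ne0$, the right side would have the leading term
$$c\,(r_q^2-t)^{m+1/2}\int_0^1(1-\sigma^2)^m\,d\sigma ,$$
which is not analytic. Hence $\omega_q\equiv\omega_{q-1}$ near $r_q^2$, and $\Phi_{q-1}$ is constant too.

Repeating the argument outwards gives $\omega_1\equiv\omega_0=0$. By analyticity, all the $\omega_j$ then vanish. Condition (b) gives $\{a_j,b_j\}=\{c_j,d_j\}$ for all $j$.

## Appendix C: Two Estimates

**Complex wave number.** Put $z=k-V\cos2\theta=X+iy$ and $b=V\sin2\theta$, so that $\kappa^2=z^2+b^2$. In the half-strip, $X\ge X_0\,{\rm Re}\,k/k_->0$. The principal root $\kappa=\kappa_1+i\kappa_2$ is therefore analytic, and so is
$$\theta_m=\theta+\int_0^V\frac{k\sin2\theta}{2\kappa^2}\,dV' .$$

We have $\kappa_1\kappa_2=Xy$ and $\kappa_1^2-X^2y^2/\kappa_1^2=X^2+b^2-y^2$. The left side of the last equation increases with $\kappa_1^2$, which gives $X^2\le\kappa_1^2\le X^2+b^2$. Hence $\kappa_2\ge\beta y$ and $|\kappa|\ge\beta|z|$.

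Moreover, $|\kappa|^2=|z+ib||z-ib|\ge|z|X$ and $|k|\le|z|\,{\rm Re}\,k/X$. Thus
$$\Big|\frac{\partial\theta_m}{\partial V}\Big|\le\frac{\sin2\theta\;{\rm Re}\,k}{2X^2}\le\frac{\mu}{{\rm Re}\,k}.$$
Finally, the right sides of (3) equal $z\sin2\theta+b\cos2\theta$ and $z\cos2\theta-b\sin2\theta$. Each has modulus at most $\sqrt{|z|^2+b^2}\le|z|/\beta$. Dividing by $|\kappa|$ completes the proof of (18).

**Adiabaticity in a gap.** Let $k$ be real. After removal of the adiabatic phases, the evolution matrix obeys $U'=KU$. Here $K$ is anti-Hermitian and off-diagonal, with entries $\mp\theta_m'e^{\mp i\int\kappa}$. For $J(x)=\int^xK$, taken from the start of the gap, integration by parts gives
$$\|J\|\le2\sup|\theta_m'/\kappa|+{\rm Var}(\theta_m'/\kappa).$$
Since $U-1=JU-\int JKU\,dx$, we have $\|U-1\|\le(1+{\rm Var}\,\theta_m)\sup\|J\|$. All factors in the full evolution are unitary, so the errors of the gaps add. Thus $|A-\tilde A|\le\eta$.

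## Appendix D: The PREM Earth

We use electron fractions 0.494 outside the core and 0.466 inside it [2]. With $N_e$ in mol/cm$^3$, $V=3.868\times10^{-4}N_e$ km$^{-1}$. At the detector $N_e=1.28$. Rays with $h\ge13^\circ$ miss the inner core and have $N_e\le5.62$. The PREM polynomials give the following upper bounds along a core-crossing ray:

| Part of the ray | Type | Var $N_e$ | $\sup\lvert N_e'\rvert$ per km | Var $N_e'$ per km |
|---|---|---|---|---|
| Vacuum through the 670 km boundary | zone | 2.19 | | |
| Lower mantle (twice) | gap | 0.59 | $3.1\times10^{-4}$ | $3.8\times10^{-4}$ |
| Core boundary (twice) | zone | 1.87 | | |
| Core | gap | 2.02 | $7.5\times10^{-4}$ | $15\times10^{-4}$ |
| 670 km boundary to the detector | zone | 0.91 | | |

For $h\le31.2^\circ$, all three gaps exceed 2200 km. For grazing rays we treat the core and its boundaries as one zone, with variation at most 4.01. A mantle ray has one gap if its lower-mantle chord exceeds 2200 km. Otherwise it is a single zone, with variation at most 3.17. In both cases it obeys the bounds on $v$, $v_Z$, $\mathcal L$ and $\eta$ found below for $h\le31.2^\circ$.

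The window has $k_-=0.01267$ km$^{-1}$, $k_+=3k_-$ and centre $k_0=2k_-$. Put $u=k_0/k\le2$. Then $C\le0.38$ and $\beta=0.986$, and $\theta_m$ varies by at most $0.0081u$ per unit of $N_e$. With the zone variations $v_i$ in these units,
$$\Theta_*\le0.164,\qquad\Theta_Z=0.0081\,u\sum v_i,\qquad\mathcal L\le\sum\tan^2(0.0081uv_i)\le1.003\,(0.0081u)^2\sum v_i^2 .$$

In a gap, $\theta_m'/\kappa$ is $N_e'$ times a factor proportional to $\kappa^{-3}$ and bounded by $0.342u^2$ km. Since $|\partial\kappa/\partial V|\le1$, the variation of this factor is at most $3\,{\rm Var}V/X_0\le0.2$ times its bound. Also $1+{\rm Var}\,\theta_m\le1.033$. Inserting these in (7) gives the values of $\eta$ in Table II, and (8) holds.

The window moments are
$$\overline{(k/k_0-1)^{2n}}=\frac{(2n-1)!!}{4^n\cdot11\cdot13\cdots(9+2n)},$$
which give $\overline u\ge1.024$, $\overline{u^2}\le1.076$ and $\overline{u^3}\le1.16$. With $\sigma=y/k_0$, we have $k_0|g(k_\pm+iy)|=630\,\sigma^4(1+\sigma^2)^2\le630\,\sigma^4e^{2\sigma}$. Therefore
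$$\chi\le\frac{30240}{(\beta k_0d-2)^5}\le7.3\times10^{-5}.$$

## Tables

**Table I.** The core term in the short-wavelength limit, for the parameters (1) and a two-shell Earth with $N_e=2.2$ and $5.4$ mol/cm$^3$.

| $E$ (MeV) | $f_0$ | $\sin^22\delta$ | $f_c$ from (22) | Layer-by-layer value |
|---|---|---|---|---|
| 10 | 0.0198 | 0.0040 | $+0.00065$ | $+0.00069$ |
| 70 | 0.156 | 0.205 | $-0.0090$ | $+0.0070$ |
| 100 | 0.223 | 0.307 | $-0.044$ | $-0.010$ |

**Table II.** Upper bounds entering (17). The last two columns are in units of $10^{-4}$.

| Rays | $\sum v_i$ | $\sum v_i^2$ | $\eta/u^2$ | The three error terms | $\overline{\mathcal L\cos2\theta_D}$ |
|---|---|---|---|---|---|
| Grazing the core | 7.11 | 21.71 | $0.76\times10^{-3}$ | $1.65+0.08+0.20$ | 5.9 |
| All others | 6.84 | 12.62 | $1.9\times10^{-3}$ | $0.92+0.50+0.20$ | 3.4 |
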